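\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\oC}{\overline{\cO}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\tr}{{\mathbf 1}}
\newcommand{\bL}{{\mathbf L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}

\title{A short computation of the cohomology of the subregular tilting module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an irreducible root system $R$ with Coxeter number $h$, and an odd integer
$l>h$ which is prime to $3$ in type $G_2$. Write $\fg$ and $G$ for the complex
Lie algebra and the simply connected group of $R$. Let $U$ be Lusztig's quantum
group (of type 1, with divided powers) at a primitive $l$-th root of unity, and
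let $u\subset U$ be the small quantum group \cite{Lu2}. By a theorem of
V.~Ginzburg and S.~Kumar \cite{GK}, the cohomology of $u$ with coefficients in
the trivial module $\tr$ lives in even degrees, and $H^{2\bullet}(u,\tr)$ is the
graded $G$-algebra $\BC[\cN]$ of functions on the nilpotent cone
$\cN\subset\fg$.

Put $T=\Theta_{s_a}\tr$, where $\Theta_{s_a}$ is the wall-crossing functor of
the affine simple reflection $s_a$. Take any simple $U$-module $L$ whose highest
weight $\mu$ is on the affine wall of the fundamental alcove. Then $T$ is the
component of $L\otimes L^*$ in the principal block, and the identification
$H^\bullet(u,T)=\Ext_u^\bullet(L,L)$ makes $H^\bullet(u,T)$ an algebra. Write
$\cO$ for the subregular orbit in $\cN$. We give a new proof of the following
theorem of V.~Ostrik \cite{O}.

\medskip
{\bf Main Theorem.} {\em We have $H^{odd}(u,T)=0$, and there is a
$G$-equivariant isomorphism of graded algebras
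$H^{2\bullet}(u,T)\cong\BC[\oC]$, where $\BC[\oC]$ is graded by dilations.}
\medskip

As in \cite{O}, we study the connecting map of the sequence
$0\to\tr\to T\to H^0(s_a\cdot0)\to0$. There this map is controlled indirectly,
by means of three results: the description of the support variety of $T$, a
quantum version of the computation of $H^\bullet(u,H^0(s_a\cdot0))$ by
H.H.~Andersen and J.C.~Jantzen \cite{AJ}, and A.~Broer's formula \cite{Br} for
the multiplicities in $\BC[\oC]$. A comparison of characters then finishes the
proof.

We use none of these three results, and no characters. Instead we compute the
connecting map. It is multiplication by a single monomial, whose exponents are
the coefficients of the dominant short root. So it is injective, and its image
can be read off from orders of vanishing. Besides basic facts on $U$-modules
and on $\cN$, we need only the Ginzburg--Kumar computation for the Borel
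subalgebra, its induction spectral sequence, and the vanishing theorem for
dominant line bundles on $T^*(G/B)$. The proof in \cite{O} depends on all of
these as well.

More general results are known, by heavier methods. R.~Bezrukavnikov \cite{Be}
described the $\BC[\cN]$-module $H^\bullet(u,M)$ for every tilting module $M$ in
the principal block, using derived equivalences and the purity of intersection
cohomology sheaves. Z.~Lin and D.~Nakano \cite{LN} used quantum parabolic
subalgebras to realize functions on closures of Richardson orbits as cohomology
of $u$, under hypotheses on normality and on the moment map.

\section{Proof of the Main Theorem}

Let $X\supset Q$ be the weight and root lattices and $W$ the Weyl group. The
affine Weyl group $W_l=W\ltimes lQ$ acts on $X$ by
$y\cdot\lambda=y(\lambda+\rho)-\rho$. Expand the dominant short root in simple
roots:
$$
\theta=\sum c_i\alpha_i,\qquad k=\sum c_i .
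$$
All $c_i$ are positive, and $s_a\cdot\lambda=s_\theta\cdot\lambda+l\theta$.

Let $B\subset G$ and $U_B\subset U$ be the Borel subgroup and subalgebra of the
negative roots, and put $b=u\cap U_B$. Modules over $U$ and $U_B$ are integrable
of type 1. A weight also denotes the one-dimensional module that it defines. For
dominant $\lambda$ we have the simple $G$-module $L(\lambda)$, the simple
$U$-module $\bL(\lambda)$, and the module $H^0(\lambda)=\Ind_{U_B}^U\lambda$ with
its evaluation map $\ev:H^0(\lambda)\to\lambda$.

Let $\fn$ be the nilradical of the Lie algebra of $B$, and $S=\BC[\fn]$. Let
$x_i\in\fn^*$ be the coordinate along the root space of $-\alpha_i$. It is a
$B$-eigenvector of weight $\alpha_i$. Our monomial is
$$
f=\prod x_i^{c_i}\in S,
$$
of degree $k$ and weight $\theta$. The graded $G$-module
$\Gamma_\lambda=\Ind_B^G(S\otimes\lambda)$ consists of the regular functions
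$\psi$ on $G\times\fn$ such that
$\psi(g\beta^{-1},\beta x)=\lambda(\beta)\psi(g,x)$ for $\beta\in B$.
Multiplication by $f$ is an injective $G$-map $\Gamma_\theta\to\Gamma_0$. Pulling
back along $(g,x)\mapsto gx$ identifies $\BC[\cN]$ with $\Gamma_0$.

We use the following known facts.

\smallskip
(a) {\em Wall-crossing} (see \cite[II.7]{J}, and \cite{APW,An,So} for quantum
groups). For a simple reflection $s$ of $W_l$, the functor $\Theta_s$ is exact
and self-adjoint. We take it to be zero outside the principal block, which
corresponds to the orbit $W_l\cdot0$. Let $y\in W_l$ with $y\cdot0$ dominant. If
$ys\cdot0<y\cdot0$, then $\Theta_s\bL(y\cdot0)=0$. If $ys\cdot0>y\cdot0$, there
is an exact sequence
$$
0\to H^0(y\cdot0)\to\Theta_sH^0(y\cdot0)\to H^0(ys\cdot0)\to0 .
$$
The module $T$ is tilting, so $\Ext^1_U(T,\tr)=0$.

\smallskip
(b) {\em Comparison of Ext groups.} Let $M$ be a $U$-module. By Kempf's
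vanishing theorem \cite{APW,RH}, the restriction map
$\Ext_U^\bullet(M,\tr)\to\Ext^\bullet_{U_B}(M,\tr)$ is bijective. The Frobenius
pull-back of $L(\nu)$ is $\bL(l\nu)$ \cite{Lu1,Lu2}, and $G$-modules are
semisimple, so
$$
\Hom_G(L(\nu),H^\bullet(u,M))=\Ext_U^\bullet(\bL(l\nu),M).
$$

\smallskip
(c) {\em The Ginzburg--Kumar computation} \cite{GK}. We have $H^{odd}(b,\tr)=0$,
and $H^{2\bullet}(b,\tr)=S$ as a graded $B$-algebra. For dominant $\lambda$,
Kempf's theorem and the identity $(\Ind_{U_B}^UM)^u=\Ind_B^G(M^b)$ give a
spectral sequence
$$
R^p\Ind_B^GH^q(b,\lambda)\Rightarrow H^{p+q}(u,H^0(\lambda)).
$$
Its edge map is adjoint to restriction to $b$ followed by $\ev$ (see also
\cite[II.12.2]{J} and \cite[Chapter 5]{BNPP}).

\smallskip
(d) {\em Vanishing} \cite[Theorem 2.4]{Br}. If $\nu$ is dominant, then
$R^{p}\Ind_B^G(S\otimes\nu)=0$ for $p>0$.

\smallskip
(e) {\em Regular elements} \cite[4.1, 4.2]{CM}. An element of $\fn$ is regular
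if and only if no $x_i$ vanishes on it. The non-regular elements of $\cN$ form
$\oC$.

\smallskip
Since $b$ acts trivially on $l\nu$, we have
$H^\bullet(b,l\nu)=H^\bullet(b,\tr)\otimes\nu$. So for dominant $\nu$, facts (c)
and (d) give
\begin{equation}\label{GK}
H^{odd}(u,H^0(l\nu))=0,\qquad H^{2\bullet}(u,H^0(l\nu))=\Gamma_\nu .
\end{equation}
Here the map $z\mapsto\ev(z|_b)$ becomes restriction of functions to
$\{1\}\times\fn$. The case $\nu=0$ is the Ginzburg--Kumar isomorphism of
algebras. The only other case we need is $\nu=\theta$. Put $N=H^0(l\theta)$.

\medskip
{\bf Lemma 1.} {\em The space $\Ext_U^{2k}(N,\tr)$ is spanned by one class
$\xi$, and the inclusion $\tr\subset T$ gives an exact sequence of $G$-modules}
$$
H^{i-2k}(u,N)\xrightarrow{\xi}H^i(u,\tr)\to H^i(u,T)\to
H^{i+1-2k}(u,N)\xrightarrow{\xi}H^{i+1}(u,\tr).
$$

{\bf Proof.} Let $s=s_{\alpha_i}$ be a simple reflection of the finite group
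$W$. We first show that for every $U$-module $M$
\begin{equation}\label{zero}
H^\bullet(u,\Theta_sM)=0,\qquad \Ext_U^\bullet(\Theta_sM,\tr)=0 .
\end{equation}
By (b) and self-adjointness, it suffices to see that $\Theta_s\bL(l\nu)=0$ for
all dominant $\nu$. We may assume that $l\nu=y\cdot0$ with $y\in W_l$. If
$1\ne w\in W$, then $w\cdot0\notin lX$, because a simple root $\alpha$ with
$w^{-1}\alpha<0$ satisfies $-h\le\langle w\cdot0,\alpha^\vee\rangle\le-2$. Hence
$y$ is a translation. Then $ys\cdot0=l\nu-\alpha_i<y\cdot0$, and (a) applies.

Now consider $s_as_\theta$, the translation by $l\theta$. For $\alpha>0$, the
hyperplane $\langle\lambda+\rho,\alpha^\vee\rangle=ml$ separates $0$ from
$l\theta$ exactly when $1\le m\le\langle\theta,\alpha^\vee\rangle$. So
$s_as_\theta$ has length $\sum_{\alpha>0}\langle\theta,\alpha^\vee\rangle=2k$.
Choose a reduced word $\sigma_1\cdots\sigma_{2k}$ for it. The weights
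$\lambda_j=\sigma_1\cdots\sigma_j\cdot0$ cross just these hyperplanes, one at a
time, so they are dominant and increasing. This forces $\sigma_1=s_a$. Then
$\sigma_2\cdots\sigma_{2k}$ is a reduced word for $s_\theta$, so $\sigma_j\in W$
for $j\ge2$.

Put $N_j=H^0(\lambda_j)$, so that $N_0=\tr$ and $N_{2k}=N$. Let $\xi_j$ be the
class of the extension
$$
0\to N_{j-1}\to\Theta_{\sigma_j}N_{j-1}\to N_j\to0
$$
from (a), and put $\xi=\xi_1\cdots\xi_{2k}$. For $j=1$ the middle term is $T$.
Since $\Ext_U^1(T,\tr)=0$, the class $\xi_1$ spans $\Ext_U^1(N_1,\tr)$. For
$j\ge2$ the middle term satisfies \eqref{zero}, so composition with
$\xi_2\cdots\xi_{2k}$ gives isomorphisms
$$
\Ext_U^1(N_1,\tr)\cong\Ext_U^{2k}(N,\tr),\qquad
H^{i-2k}(u,N)\cong H^{i-1}(u,N_1).
$$
The first shows that $\xi$ spans. Substituting the second into the long exact
sequence of $0\to\tr\to T\to N_1\to0$ gives the required sequence. \qed

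\medskip
{\bf Remark.} The vanishing \eqref{zero} is well known. Chains of wall-crossings
leading to $H^0(l\nu)$ also occur in the proof of the induction theorem of
S.~Arkhipov, R.~Bezrukavnikov and V.~Ginzburg \cite{ABG}, which compares
extensions over $U$ and over $U_B$. We do not use that theorem.

\medskip
{\bf Lemma 2.} {\em Under \eqref{GK}, the map $\xi:\Gamma_\theta\to\Gamma_0$ is
multiplication by $f$, up to a nonzero scalar.}

\smallskip
{\bf Proof.} Let $F_i\in b$ be the generator of weight $-\alpha_i$. In the
negative part of $U$, the weight spaces other than those of
$0,-\alpha_i,\dots,-(l-1)\alpha_i$ span an ideal, with quotient
$\BC[F_i]/(F_i^l)$. Placing the generator of this quotient in weight $\lambda$,
we get a $U_B$-module $Z(\lambda)$. The exact sequence
$$
0\to\tr\to Z((l-1)\alpha_i)\xrightarrow{F_i}Z(l\alpha_i)\to l\alpha_i\to0
$$
defines a class $e_i\in\Ext^2_{U_B}(l\alpha_i,\tr)$. Its restriction $e_i|_b$ is
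a vector of weight $\alpha_i$ in $H^2(b,\tr)=\fn^*$. This vector is nonzero,
since over the subalgebra $\BC[F_i]/(F_i^l)$ of $b$ our sequence is the beginning
of the minimal free resolution of the trivial module. After rescaling,
$e_i|_b=x_i$.

Take $c_i$ copies of each $e_i$, twist them by characters in $lQ$ so that they
can be composed, and compose them. We get $e\in\Ext_{U_B}^{2k}(l\theta,\tr)$. The
twists are trivial on $b$, so $e|_b=f$.

By (b), the class $e\circ\ev$ is the restriction of some
$\eta\in\Ext_U^{2k}(N,\tr)$. For $z\in H^{2\bullet}(u,N)=\Gamma_\theta$ we then
have
$$
(\eta z)|_b=f\,\ev(z|_b).
$$
In other words, the functions $\eta z$ and $fz$ agree on $\{1\}\times\fn$. Both
depend $G$-equivariantly on $z$, so $\eta z=fz$. As $\Gamma_\theta$ contains
$L(\theta)$, we get $\eta\ne0$. By Lemma 1, $\eta$ is a nonzero multiple of
$\xi$. \qed

\medskip
{\bf Lemma 3.} {\em The ideal of $\oC$ in $\BC[\cN]=\Gamma_0$ is
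$f\Gamma_\theta$.}

\smallskip
{\bf Proof.} Regard a nonzero $\varphi\in\BC[\cN]$ as a function on
$G\times\fn$, and write
$$
\varphi=\psi\prod x_i^{a_i},
$$
where no $x_i$ divides $\psi$. Then $\psi\in\Gamma_\lambda$ with
$\lambda=\sum a_i\alpha_i$. By (e), $\varphi$ vanishes on $\oC$ if and only if
$a_i\ge1$ for all $i$. On the other hand, $\varphi\in f\Gamma_\theta$ if and only
if $a_i\ge c_i$ for all $i$. Since $c_i\ge1$, it suffices to show that
$\lambda=0$ or $\lambda\ge\theta$.

The hyperplane $\fn_i=\{x_i=0\}$ of $\fn$ is stable under the minimal parabolic
subgroup $P_i\supset B$ of $\alpha_i$. Choose $(g,x)\in G\times\fn_i$ with
$\psi(g,x)\ne0$. Then $p\mapsto\psi(gp,p^{-1}x)$ is a nonzero element of
$\Ind_B^{P_i}\lambda$, that is, a nonzero section of the line bundle of degree
$\langle\lambda,\alpha_i^\vee\rangle$ on $P_i/B=\mathbb P^1$. This holds for all
$i$, so $\lambda$ is dominant.

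Finally, every nonzero dominant $\lambda\in Q$ satisfies $\lambda\ge\theta$.
Indeed, the zero weight space of $L(\lambda)$ is nonzero and is not killed by
all root vectors. So some root, and hence some dominant root, is a weight of
$L(\lambda)$, and every dominant root is $\ge\theta$. \qed

\medskip
{\bf Remark.} That this ideal is isomorphic to $\Gamma_\theta$ is due to Broer
\cite{Br}, who obtained it from cohomology of line bundles; see also \cite{JS}.
The direct argument above follows the idea of M.~Artin's fundamental cycle
\cite{Ar}.

\medskip
{\bf Proof of the Main Theorem.} By \eqref{GK} and Lemma 2, the maps $\xi$ in
Lemma 1 are injective. Hence $H^\bullet(u,\tr)\to H^\bullet(u,T)$ is surjective,
with kernel $f\Gamma_\theta$. So $H^{odd}(u,T)=0$, and Lemma 3 gives an
isomorphism of graded $G$-modules
$$
H^{2\bullet}(u,T)\cong\BC[\cN]/f\Gamma_\theta=\BC[\oC].
$$
Since $\Hom_U(\tr,T)=\Hom_U(L,L)=\BC$, we may take the inclusion
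$\tr\subset T\subset L\otimes L^*$ to be the coevaluation. Our surjection is then
the map $z\mapsto z\otimes\mathrm{id}_L$ from $H^\bullet(u,\tr)$ to
$\Ext_u^\bullet(L,L)$, which is a homomorphism of algebras. \qed

\medskip
{\bf Remark.} For completeness we check the identification
$H^\bullet(u,T)=\Ext_u^\bullet(L,L)$ which defines the product in the statement.
Write $L\otimes L^*=T\oplus M$. By (b), we need $\Ext_U^\bullet(\bL(l\nu),M)=0$
for all dominant $\nu$. For $\nu\in Q$ this is the linkage principle \cite{An}.
For $\nu\notin Q$, note that the group is a summand of
$\Ext_U^\bullet(\bL(l\nu)\otimes L,L)$, and that
$\bL(l\nu)\otimes L=\bL(\mu+l\nu)$ by \cite{Lu1}. By linkage again, it suffices
to see that the stabilizer of $\mu$ in $W\ltimes lX$ lies in $W_l$. Now $\mu$ is
on only one reflection hyperplane. So an element of the stabilizer, multiplied
by $s_a$ if necessary, preserves the fundamental alcove and its affine wall. It
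then fixes the opposite vertex $-\rho$, and so belongs to $W$.

\medskip
{\bf Example.} For $\fg=\mathfrak{sl}_3$ we have $\theta=\alpha_1+\alpha_2$ and
$f=x_1x_2$, and the reduced word in Lemma 1 can be taken to be
$s_as_{\alpha_1}s_{\alpha_2}s_{\alpha_1}$. A strictly lower triangular matrix $x$
satisfies $x^2=x_1x_2E_{31}$. So the entries of the square of a nilpotent matrix
become divisible by $f$ on $G\times\fn$. They span the eight-dimensional kernel
of $H^4(u,\tr)\to H^4(u,T)$, and they cut out
$\oC=\{x\in\cN: x^2=0\}$.

\end{document}
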